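\documentclass[a4paper,10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}[defn]{Example}
\newtheorem{rem}[defn]{Remark}
\newtheorem{nota}[defn]{Notation}
\newtheorem{setup}[defn]{}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Gc}{G_{\mathrm{ctr}}(\cH,B)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\el}{\overline{\Delta}{}^{\varepsilon}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ba}{\mathbf{a}}
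\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bn}{\mathbf{n}}

\title{Regular and non-regular Lie groups of controlled characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dahmen and Schmeding constructed Lie groups of controlled characters of combinatorial Hopf algebras. They proved regularity for right-handed Hopf algebras with a linearly bounded elementary coproduct, and asked whether regularity always holds.

We characterise $C^0$-regularity, for all target algebras at once, by an estimate on iterated coproducts. It follows that right-handedness can be dropped from their theorem. Alternatively, the linear bound can be dropped if the coproduct has non-negative coefficients. For the growth bounds $k^{n^2}$ neither hypothesis is needed.

In general the answer to their question is negative. Within a class of growth bounds containing all of their examples, we determine exactly which ones admit a non-regular group. Among these are $k^n$, $k^n n!$ and $k^n(n!)^k$. For exponential growth the linear bound is optimal: every non-decreasing bound that is not $O(n)$ admits a group without an exponential function.
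\end{abstract}

\tableofcontents

\section*{Introduction and statement of results}
\addcontentsline{toc}{section}{Introduction and statement of results}

Many groups of formal series in numerical analysis, control theory and renormalisation are character groups of graded Hopf algebras. These are regular Lie groups \cite{BDS}, but their topology does not detect convergence of the series. Dahmen and Schmeding \cite{DS}, extending the construction of the tame Butcher group in \cite{BS}, therefore studied the characters which obey prescribed growth bounds. These form a Lie group with a finer topology. The present article concerns the regularity of that group, that is, the question of whether the basic differential equation of Lie theory can be solved within the growth bounds.

Let $(\cH,\Sigma)$ be a combinatorial Hopf algebra. Thus $\cH$ is graded, connected and freely generated by $\Sigma$ as a commutative or non-commutative algebra. Fix a commutative Banach algebra $B$ and a convex growth family $(\omega_k)_{k\in\N}$, for instance $\omega_k(n)=k^n$. A character $\phi\colon\cH\to B$ is \emph{controlled} if, for some $k$,
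\[
 \norm{\phi(\tau)}_B\le\omega_k(|\tau|)\qquad\text{for all }\tau\in\Sigma .
\]
If the coproduct and the antipode respect the growth family, one speaks of a \emph{control pair} (see Section~\ref{sec:found}). The controlled characters then form an analytic Lie group $\Gc$ under convolution \cite[Theorem A]{DS}.

An \emph{evolution} of a curve $\eta\colon[0,1]\to\mathbf{L}(G)$ in the Lie algebra of a Lie group $G$ is a solution of
\[
 \gamma'(t)=\gamma(t).\eta(t),\qquad\gamma(0)=\one .
\]
The group is \emph{$C^r$-semiregular} if every $C^r$-curve has a $C^{r+1}$-evolution. It is \emph{$C^r$-regular} if moreover the evolution map $\eta\mapsto\gamma(1)$ is smooth \cite{Glo}. Regularity in Milnor's sense \cite{Mil} is the case $r=\infty$. It follows from $C^0$-regularity, and it implies the existence of an exponential function.

Let $\pi\colon\cH\to\K^{(\Sigma)}$ be the projection onto the span of $\Sigma$ which kills all other monomials. The \emph{elementary coproduct} is $\el=(\pi\otimes\pi)\Delta$. The Hopf algebra is \emph{right-handed} if the reduced coproduct $\overline\Delta$ maps $\Sigma$ into $\K^{(\Sigma)}\otimes\cH$. By \cite[Theorem B]{DS}, the group $\Gc$ is $C^0$-regular provided that
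\[
 \cH\text{ is right-handed}\qquad\text{and}\qquad\norm{\el(\tau)}_{\ell^1}=O(|\tau|)\quad\text{for }\tau\in\Sigma .
\]
The Open Problem in the introduction of \cite{DS} asks for a proof of regularity for all control pairs, or for a counterexample.

At the time, no non-regular Lie group with a complete model space was known. Han and Saluta \cite{HS} have since obtained one from Golod--Shafarevich nil algebras, and from it a second group which has no exponential function. Their groups are modelled on $\C^{(\N)}$ and on a space built from smooth loops in $\C^{(\N)}$, and they do not settle the problem for controlled characters.

Our first result is an exact criterion. Write $\Delta_r\colon\cH\to\cH^{\otimes r}$ for the iterated coproduct, with $\Delta_1=\id$. For $\tau\in\Sigma$ put
\begin{align*}
 \pi^{\otimes r}\Delta_r(\tau)&=\sum_{\sigma_1,\dots,\sigma_r\in\Sigma}c_\tau(\sigma_1,\dots,\sigma_r)\,\sigma_1\otimes\dots\otimes\sigma_r,\\
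 N_{r,k}(\tau)&:=\sum_{\sigma_1,\dots,\sigma_r\in\Sigma}|c_\tau(\sigma_1,\dots,\sigma_r)|\,\omega_k(|\sigma_1|)\cdots\omega_k(|\sigma_r|).
\end{align*}

\begin{thmA}
For a control pair $((\cH,\Sigma),(\omega_k)_k)$ the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item For every $k$ there is an $l$ such that
\begin{equation}\label{R}\tag{R}
 N_{r,k}(\tau)\le r!\,\omega_l(|\tau|)\qquad\text{for all }r\in\N,\ \tau\in\Sigma .
\end{equation}
\item For every $B$, the group $\Gc$ is $C^0$-regular with an analytic evolution map.
\item For every $B$, the group $\Gc$ is $C^0$-semiregular.
\end{enumerate}
If the number of generators of degree $n$ grows at most exponentially, it suffices to require \textup{(c)} for a single $B$.
\end{thmA}

Condition \eqref{R} is analogous to the bound on iterated products which Gl\"ockner and Neeb \cite{GN} showed to be sufficient for the regularity of unit groups. For abstract regularity criteria in general Lie groups see \cite{Glo,Han}. The criterion allows us to remove either of the two hypotheses of \cite[Theorem B]{DS}, the second one at the price of positivity.

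\begin{thmB}
A control pair satisfies \eqref{R}, so that $\Gc$ is $C^0$-regular for every $B$, in each of the following cases.
\begin{enumerate}[\upshape(a)]
\item Write $(\id\otimes\pi)\Delta(\tau)=\sum_{w,\sigma}d_\tau(w,\sigma)\,w\otimes\sigma$ with monomials $w$ and $\sigma\in\Sigma$. There are $\theta\in\,]0,1]$ and $C>0$ such that
\[
 \sum_{w,\sigma}|d_\tau(w,\sigma)|\,\theta^{|\sigma|}\le C|\tau|\qquad\text{for all }\tau\in\Sigma .
\]
\item The Hopf algebra is right-handed, and its coproduct has non-negative coefficients in the monomial basis.
\end{enumerate}
\end{thmB}

For right-handed $\cH$ and $\theta=1$, part (a) is \cite[Theorem B]{DS}. Part (b) covers every right-handed control pair whose coproduct counts combinatorial objects, including the Fa\`a di Bruno examples left open in \cite{DS}. Section~\ref{sec:suff} contains somewhat more general versions of both parts.

The answer to the Open Problem depends on the growth family. We call a growth family \emph{standard} if it is equivalent to
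\begin{equation}\label{eq:standard}
 \omega_k(n)=\exp\bigl(n\beta(n)+kn\alpha(n)\bigr)
\end{equation}
with non-decreasing functions $\alpha\colon\N\to[1,\infty[$ and $\beta\colon\N\to[0,\infty[$. Such a family is \emph{fast} if for every $c>0$ there is an integer $Q\ge2$ such that each sufficiently large $m$ satisfies
\begin{equation}\label{eq:fast}
 \alpha(Qm)>2\alpha(m)\qquad\text{or}\qquad\beta(Qm)-\beta(m)>c\,\alpha(m)\log Q .
\end{equation}
Otherwise it is \emph{slow}. The five families listed in \cite[Proposition 1.4]{DS} are standard. The family $k^{n^2}$ is fast, while $k^n$, $2^{kn}$, $k^nn!$ and $k^n(n!)^k$ are slow.

\begin{thmC}
Let $(\omega_k)_k$ be a standard growth family.
\begin{enumerate}[\upshape(a)]
\item If it is fast, then $\Gc$ is $C^0$-regular for every control pair $((\cH,\Sigma),(\omega_k)_k)$ and every $B$.
\item If it is slow, then it forms a control pair with a commutative right-handed combinatorial Hopf algebra of finite type such that $\Gc$ has no exponential function, for any $B$. In particular, none of these groups is regular.
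\end{enumerate}
\end{thmC}

For exponential growth we locate the exact point at which regularity can fail. It is the linear bound of \cite{DS}.

\begin{thmD}
Let $f\colon\N\to[0,\infty[$ be non-decreasing with $\sup_n f(n)/n=\infty$. There is a commutative right-handed combinatorial Hopf algebra $(\cH,\Sigma)$ of finite type which forms a control pair with $\omega_k(n)=k^n$, satisfies
\[
 \norm{\el(\tau)}_{\ell^1}\le f(|\tau|)\qquad\text{for all }\tau\in\Sigma,
\]
and for which $\Gc$ has no exponential function, for any $B$.
\end{thmD}

The counterexamples are assembled from finite-dimensional unipotent groups. In each of them we construct a homogeneous polynomial which is small on short products of elements of the unit polydisc and their inverses, but large on a one-parameter subgroup. The gap is widened step by step. Each step uses the fact that among three points on a path of length $1$, two are at distance at most $1/2$.

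Two questions are not settled here. Theorem C does not treat non-standard growth families, and we do not know whether both hypotheses of \cite[Theorem B]{DS} can be dropped at once under positivity.

\medskip
\noindent\textbf{Open Problem} \emph{Does every control pair whose coproduct has non-negative coefficients satisfy \eqref{R}?}

\section{Foundations: Growth families and formal evolutions}\label{sec:found}

\begin{nota}
Let $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$ and $\K\in\{\R,\C\}$. The letter $B$ denotes a commutative unital Banach algebra over $\K$ with $\norm{1_B}_B=1$. Smooth and analytic maps are understood as in \cite[Appendix A]{DS}.

The elements of $\Sigma$ are homogeneous of positive degree, and $M$ is the set of monomials in $\Sigma$. From now on $\norm{\cdot}$ on $\cH^{\otimes r}$ is the unweighted $\ell^1$-norm for the basis $M^r$. This norm is submultiplicative.
\end{nota}

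\begin{defn}[{cf.\ \cite[Definition 1.2]{DS}}]
A \emph{growth family} is a sequence of functions $\omega_k\colon\N_0\to[1,\infty[$ such that
\begin{enumerate}
\item[(W1)] $\omega_k(0)=1$ and $\omega_k\le\omega_{k+1}$,
\item[(W2)] $\omega_k(m)\omega_k(n)\le\omega_k(m+n)$,
\item[(W3)] for every $k$ there is $l\ge k$ with $2^n\omega_k(n)\le\omega_l(n)$ for all $n$.
\end{enumerate}
(In \cite{DS} the values are integers, but this is not used in the results we quote.) We always assume \emph{convexity}: the index $l$ in (W3) can be chosen so that for each $j\ge l$ some $t\in\,]0,1[$ satisfies $\omega_k^t\omega_j^{1-t}\le\omega_l$.

A function $\mu\colon\N\to[0,\infty[$ is a \emph{multiplier} if for every $k$ there is an $l$ with $\mu\omega_k\le\omega_l$ on $\N$. The functions $n\mapsto C^n$ are multipliers by (W3), and so are products of multipliers.
\end{defn}

\begin{setup}[Control pairs]
By \cite[Lemma 1.10 and Definition 3.3]{DS}, $((\cH,\Sigma),(\omega_k)_k)$ is a control pair if and only if there is a multiplier $\mu$ with
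\[
 \norm{\Delta(w)}\le\mu(|w|)\quad\text{and}\quad\norm{S(w)}\le\mu(|w|)\qquad\text{for all }w\in M\setminus\{1\}.
\]
Two growth families are \emph{equivalent} if each member of either family is dominated by a member of the other. Control pairs, the Lie groups $\Gc$ and condition \eqref{R} depend only on the equivalence class. Formula \eqref{eq:standard}, with $\omega_k(0)=1$, defines a convex growth family. We may therefore assume that a standard family is given by this formula.
\end{setup}

\begin{setup}[The Lie group]\label{facts}
Let $E_k$ be the Banach space of maps $x\colon\Sigma\to B$ with finite norm $\sup_\tau\norm{x(\tau)}_B/\omega_k(|\tau|)$, and let $E$ be the locally convex inductive limit of the $E_k$. We use the following results on a control pair from \cite[2.8, 3.12--3.18, 4.2 and B.5]{DS}.
\begin{enumerate}[(a)]
\item Restriction to $\Sigma$ is a global chart from $\Gc$ onto $E$. It also identifies the Lie algebra, which consists of the controlled infinitesimal characters, with $E$.
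\item The space $E$ is Hausdorff, and each compact subset of $E$ is compact in some $E_k$.
\item A $C^1$-curve $\gamma$ in $\Gc$ with $\gamma(0)=\one$ is the evolution of $\eta$ if and only if $\gamma'=\gamma\star\eta$ holds pointwise on $\cH$.
\item For $\K=\R$, the group $G_{\mathrm{ctr}}(\cH_\C,B_\C)$ is a complexification of $\Gc$, with model space $E_\C$.
\end{enumerate}
\end{setup}

\begin{setup}[Formal evolutions]
Let $\eta\colon[0,1]\to E$ be continuous. By induction on the degree, the problem $\gamma'=\gamma\star\eta$, $\gamma(0)=\one$ has exactly one pointwise solution in $\mathrm{Hom}(\cH,B)$, namely
\begin{equation}\label{eq:dyson}
 \gamma_\eta(t)=\one+\sum_{r\ge1}\ \int_{0\le t_1\le\dots\le t_r\le t}\eta(t_1)\star\dots\star\eta(t_r)\,dt_1\cdots dt_r .
\end{equation}
Only the terms with $r\le n$ contribute on $\cH_n$. Each $\gamma_\eta(t)$ is a character, by the $C^0$-regularity of the full character group \cite{BDS}. For a constant curve $x$ one obtains the convolution exponential $\exp(tx)$.

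Infinitesimal characters factor through $\pi$. Hence for $x_1,\dots,x_r\in E$ and $\tau\in\Sigma$,
\begin{equation}\label{eq:product}
 (x_1\star\dots\star x_r)(\tau)=\sum_{\sigma_1,\dots,\sigma_r}c_\tau(\sigma_1,\dots,\sigma_r)\,x_1(\sigma_1)\cdots x_r(\sigma_r).
\end{equation}
Finally, by (W2), condition \eqref{R} holds as soon as some multiplier $\mu$ satisfies
\begin{equation}\label{eq:unweighted}
 \norm{\pi^{\otimes r}\Delta_r(\tau)}\le r!\,\mu(|\tau|)\qquad\text{for all }\tau\in\Sigma,\ r\le|\tau| .
\end{equation}
\end{setup}

\section{Regularity of controlled character groups: The criterion}\label{sec:crit}

In Theorem A, (b) trivially implies (c). The other implications are the content of the next two propositions.

\begin{prop}
If a control pair satisfies \eqref{R}, then $\Gc$ is $C^0$-regular with an analytic evolution map, for every $B$.
\end{prop}

\begin{proof}
Assume first that $\K=\C$, and put $X_k=C([0,1],E_k)$. Given $k$, choose $l$ as in \eqref{R}. By \eqref{eq:product}, the $r$-linear map
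\[
 E_k^r\to E_l,\qquad(x_1,\dots,x_r)\mapsto(x_1\star\dots\star x_r)|_\Sigma
\]
has norm at most $r!$. The $r$th term of \eqref{eq:dyson}, restricted to $\Sigma$, is therefore a continuous homogeneous polynomial $\Gamma_r\colon X_k\to C^1([0,1],E_l)$ with
\[
 \norm{\Gamma_r(\eta)}_\infty\le\norm{\eta}_\infty^r,\qquad\norm{\Gamma_r(\eta)'}_\infty\le r\norm{\eta}_\infty^r .
\]
So $\sum_r\Gamma_r$ converges uniformly on the open ball $O_k\subseteq X_k$ of radius $1/2$ around $0$. By \ref{facts}(a) and (c), every $\eta\in O_k$ has the evolution $\gamma_\eta$ in $\Gc$. Moreover, $\eta\mapsto\gamma_\eta(1)|_\Sigma$ is a bounded analytic map $O_k\to E_l$.

By Lemma~\ref{lem:mujica}, $C([0,1],E)$ is the inductive limit of the $X_k$. It is also the union of the $O_k$: all generators have positive degree, so passing from $k$ to the index given by (W3) at least halves the norm. Thus every continuous curve has an evolution. As in \cite{DS}, analyticity of the evolution map now follows from Dahmen's theorem, recalled in \ref{dahmen}.

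Now let $\K=\R$. Complexification does not change \eqref{R}. If $\eta$ takes its values in the closed real subspace $E\subseteq E_\C$, then so does $\gamma_\eta|_\Sigma$, by \eqref{eq:dyson}. Hence the real evolution map exists and is the restriction of the complex one, so it is real analytic.
\end{proof}

\begin{prop}
Suppose that the group $\Gc$ of a control pair is $C^0$-semiregular. Then \eqref{R} holds in each of the following cases.
\begin{enumerate}[\upshape(a)]
\item $B$ is the $\ell^1$-algebra of the free commutative monoid on symbols $z_{i,\sigma}$, where $i\in\N$ and $\sigma\in\Sigma$.
\item There is $K\ge1$ such that $\Sigma$ has at most $K^n$ elements of degree $n$, for all $n$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $k$ and regard $X_k=C([0,1],E_k)$ as a real Banach space. For $\tau\in\Sigma$, the map $F_\tau\colon X_k\to B$, $\eta\mapsto\gamma_\eta(1)(\tau)$, is a continuous polynomial of degree at most $|\tau|$. By semiregularity, the closed sets
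\[
 \{\eta\in X_k:\ \norm{F_\tau(\eta)}_B\le\omega_l(|\tau|)\text{ for all }\tau\in\Sigma\},\qquad l\in\N,
\]
cover $X_k$. By Baire's theorem one of them contains a ball, and we fix its index $l$. Lemma~\ref{lem:poly} gives $C\ge1$, independent of $\tau$, such that every homogeneous component $F_{\tau,r}$ of $F_\tau$ is bounded by $C^{|\tau|}\omega_l(|\tau|)$ on the closed unit ball.

Let $r\le n=|\tau|$, and let $x_1,\dots,x_r$ lie in the closed unit ball of $E_k$. Denote by $b_i$ the tent function of height $1$ on $[(i-1)/r,i/r]$, whose integral is $1/(2r)$. For $s\in\{\pm1\}^r$ the curve $\eta_s=\sum_is_ib_ix_i$ has norm at most $1$, and
\[
 2^{-r}\sum_s s_1\cdots s_r\,F_{\tau,r}(\eta_s)=(2r)^{-r}(x_1\star\dots\star x_r)(\tau).
\]
Indeed, the average retains only the terms in which each index occurs once, and the supports of the $b_i$ force the order of the factors. Since $r^r\le e^rr!$, we obtain
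\begin{equation}\label{eq:necessary}
 \norm{(x_1\star\dots\star x_r)(\tau)}_B\le r!\,(2eC)^n\omega_l(n).
\end{equation}

In case (a) take $x_i(\sigma)=\omega_k(|\sigma|)z_{i,\sigma}$. By \eqref{eq:product}, the left side of \eqref{eq:necessary} then equals $N_{r,k}(\tau)$.

In case (b) let $x_i$ take the value $\omega_k(|\sigma_i|)1_B$ at one generator $\sigma_i$ and vanish elsewhere. Then \eqref{eq:necessary} bounds each summand of $N_{r,k}(\tau)$, and there are at most $(2K)^n$ non-zero summands.

In both cases (W3) yields \eqref{R}.
\end{proof}

\section{Classes of regular controlled character groups}\label{sec:suff}

We verify \eqref{R} in three situations. The first, with constant $a$, is Theorem B(a).

\begin{prop}\label{prop:linear}
Let $\theta\in\,]0,1]$, and let $a\colon\N\to[1,\infty[$ be a non-decreasing function such that $n\mapsto a(n)^n$ is a multiplier. A control pair satisfies \eqref{R} if
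\[
 \sum_{w,\sigma}|d_\tau(w,\sigma)|\,\theta^{|\sigma|}\le|\tau|\,a(|\tau|)\qquad\text{for all }\tau\in\Sigma .
\]
\end{prop}

\begin{proof}
Put $D=(\id\otimes\pi)\Delta$, and let $\norm{\cdot}_\theta$ be the $\ell^1$-norm in which $w\otimes\sigma$ has weight $\theta^{|\sigma|}$. With the counit $\varepsilon$ we have $\pi(xy)=\pi(x)\varepsilon(y)+\varepsilon(x)\pi(y)$, and therefore
\[
 D(xy)=D(x)(y\otimes1)+(x\otimes1)D(y).
\]
Hence $\norm{D(w)}_\theta\le na(n)$ for every monomial $w$ of degree at most $n$.

By coassociativity, $\pi^{\otimes r}\Delta_r$ is obtained by applying $D$ to the leftmost tensor factor $r$ times and then applying $\varepsilon$ to that factor. In each surviving term, the degrees of the $r$ generators add up to $n=|\tau|$. For $r\le n$ this gives
\[
 \theta^n\norm{\pi^{\otimes r}\Delta_r(\tau)}\le(na(n))^r\le r!\,e^na(n)^n ,
\]
so \eqref{eq:unweighted} holds.
\end{proof}

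The next result contains Theorem B(b). It is an instance of the method of majorants, with a majorant supplied by the antipode.

\begin{prop}\label{prop:positive}
Suppose that for each $\tau\in\Sigma$ the tensor $\overline\Delta(\tau)$ has non-negative coefficients and lies in $\K^{(\Sigma)}\otimes\cH$ or in $\cH\otimes\K^{(\Sigma)}$. Then
\[
 \sum_{r\ge1}\frac{\norm{\pi^{\otimes r}\Delta_r(\tau)}}{r!}\le\norm{S(\tau)}\qquad\text{for all }\tau\in\Sigma .
\]
In particular, every control pair formed with $(\cH,\Sigma)$ satisfies \eqref{R}.
\end{prop}

\begin{proof}
Let $u$ be the scalar infinitesimal character with $u|_\Sigma=1$, and let $\chi$ be the character with $\chi|_\Sigma=-1$. Consider the characters $e_t=\exp(tu)$ and $g=\chi^{-1}=\chi\circ S$. By positivity, $e_t$ is non-negative on monomials for $t\ge0$, and the sum to be estimated is $e_1(\tau)$. Also $|g(\tau)|\le\norm{S(\tau)}$. It therefore suffices to show that $e_t(\tau)\le g(\tau)$ for $t\in[0,1]$, which we do by induction on $|\tau|$.

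Suppose that $\overline\Delta(\tau)=\sum c_{\sigma,w}\,\sigma\otimes w$ with $\sigma\in\Sigma$ and $w\in M$. The identities $\chi\star g=\one$ and $\frac{d}{dt}e_t=u\star e_t$ give
\[
 g(\tau)=1+\sum c_{\sigma,w}\,g(w),\qquad\frac{d}{dt}e_t(\tau)=1+\sum c_{\sigma,w}\,e_t(w).
\]
Each $w$ that occurs is a product of generators of smaller degree, so $e_t(w)\le g(w)$. Integration yields $e_t(\tau)\le tg(\tau)\le g(\tau)$. If instead $\overline\Delta(\tau)\in\cH\otimes\K^{(\Sigma)}$, use $g\star\chi=\one$ and $\frac{d}{dt}e_t=e_t\star u$ in the same way.
\end{proof}

For Theorem C(a) we choose the bracketing of $\Delta_r$ according to the degrees of the tensor factors. The splitting rule is the one used for weight-balanced search trees, cf.\ \cite{Meh}.

\begin{prop}\label{prop:fast}
Every control pair with a fast standard growth family satisfies \eqref{R}.
\end{prop}

\begin{proof}
Every multiplier of the family \eqref{eq:standard} is at most $\exp(c_0n\alpha(n))$ for some $c_0>0$. We can therefore choose $c_0$ so that $\Delta_3$ has operator norm at most $\exp(2c_0n\alpha(n))$ on $\cH_n$, for all $n\ge1$.

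\medskip\noindent\textbf{Step 1: Balanced splitting.}
Let $\bn=(n_1,\dots,n_r)$ be a composition of $n$ into positive parts, and let $\Delta_\bn\colon\cH_n\to\cH_{n_1}\otimes\dots\otimes\cH_{n_r}$ be the corresponding component of $\Delta_r$. For $1\le m\le n$ put
\[
 A(m,n)=\sum_{j\ge0:\ \lfloor n/2^j\rfloor\ge m}\alpha(\lfloor n/2^j\rfloor).
\]
We claim that
\begin{equation}\label{eq:balanced}
 \norm{\Delta_\bn}_{\mathrm{op}}\le\exp\Bigl(2c_0\sum_{i=1}^rn_iA(n_i,n)\Bigr).
\end{equation}
This is clear for $r=1$. For $r\ge2$ let $i$ be the first index with $n_1+\dots+n_i>n/2$, and write $\bn=(\bn',n_i,\bn'')$. Both $\bn'$ and $\bn''$ have sum at most $n/2$. The map $\Delta_\bn$ is a component of $\Delta_3$ followed by $\Delta_{\bn'}\otimes\id\otimes\Delta_{\bn''}$, where an empty composition stands for the counit. Now $A(m,n')\le A(m,n)-\alpha(n)$ whenever $m\le n'\le n/2$, and $\alpha(n)\le A(n_i,n)$. So \eqref{eq:balanced} follows by induction on $r$.

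\medskip\noindent\textbf{Step 2: A telescoping sum.}
We show that there is $C\in\N$ with
\begin{equation}\label{eq:telescope}
 2c_0A(m,n)\le\beta(n)-\beta(m)+C\alpha(n)\qquad\text{for all }m\le n .
\end{equation}
Take $c=6c_0$, and choose $Q$ and $m_0\in\N$ such that \eqref{eq:fast} holds from $m_0$ on. Put $K=c\log Q$ and $\xi=\beta+K\alpha$. Either alternative in \eqref{eq:fast} gives
\[
 K\alpha(\nu)\le\xi(Q\nu)-\xi(\nu)\qquad\text{for }\nu\ge m_0 .
\]
Let $\nu_s=Q^s\max(m,m_0)$. For $s\ge1$, the interval $]\nu_{s-1},\nu_s]$ contains at most $1+\log_2Q\le3\log Q$ of the numbers $\lfloor n/2^j\rfloor$. Their contribution to $2c_0A(m,n)$ is at most
\[
 K\alpha(\nu_s)\le\xi(\nu_{s+1})-\xi(\nu_s).
\]
The intervals with $\nu_{s+1}\le n$ thus contribute at most $\xi(n)-\xi(m)$ in total. The remaining numbers $\lfloor n/2^j\rfloor\ge m$ lie in $[m,\nu_0]$ or exceed $n/Q^2$. There are at most $m_0+2\log_2Q+1$ of them, and each contributes at most $2c_0\alpha(n)$. This proves \eqref{eq:telescope}.

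\medskip\noindent\textbf{Step 3: Conclusion.}
By \eqref{eq:balanced} and \eqref{eq:telescope},
\[
 \norm{\Delta_\bn}_{\mathrm{op}}\prod_i\omega_k(n_i)\le\exp\Bigl(\sum_in_i\bigl(\beta(n)+C\alpha(n)+k\alpha(n_i)\bigr)\Bigr)\le\omega_{k+C}(n).
\]
Summing over the compositions of $n=|\tau|$ gives $N_{r,k}(\tau)\le2^n\omega_{k+C}(n)$, whence \eqref{R}.
\end{proof}

\begin{rem}
The proof does not use the antipode. If $\beta=0$, it shows that $\norm{\Delta_\bn}_{\mathrm{op}}\le e^{Cn\alpha(n)}$. Takeuchi's formula \cite{Tak} writes $S|_{\cH_n}$ as a signed sum of the $2^{n-1}$ maps $\Delta_\bn$, each followed by multiplication. Hence for fast families with $\beta=0$, such as $k^{n^2}$, the condition on the antipode in the definition of a control pair is redundant (compare \cite[Remark 3.4]{DS}).
\end{rem}

\section{Towers of unipotent groups with large exponentials}\label{sec:towers}

This section is finite-dimensional. We fix a real number $q\ge200$ and an integer $m\ge2$. The aim is to make $\exp$ arbitrarily large while the bounds for $\Delta$ and $S$ depend only on $q$.

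\begin{setup}[Blocks]
A \emph{block} is a right-handed combinatorial Hopf algebra $\cH=\R[\Sigma]$ with $\Sigma$ finite. We identify its group $G$ of complex characters with $\C^\Sigma$, so that the unit $\one$ is the origin. Elements of $\cH$ are then polynomials on $G$ with real coefficients, and
\[
 (\Delta\varphi)(h,g)=\varphi(hg),\qquad(S\varphi)(g)=\varphi(g^{-1}).
\]
The word degree refers to the grading of $\cH$. The \emph{size} of the block is $z(\Sigma)=\sum_{\sigma\in\Sigma}2^{-|\sigma|}$. If $z(\Sigma)\le1/2$, then
\begin{equation}\label{eq:count}
 \sum_{e\ge0}2^{-e}\dim\cH_e\le\sum_{j\ge0}z(\Sigma)^j\le2,\qquad\text{and hence}\qquad\dim(\cH^{\otimes j})_{\le e}\le2^{j+e}.
\end{equation}
\end{setup}

\begin{setup}[Short products]\label{short}
For $s\ge0$ let $\delta_s$ be the endomorphism of $G$ which multiplies the coordinate $\sigma$ by $s^{q|\sigma|}$. Let $P\subseteq\C^\Sigma$ be the closed unit polydisc. For $t\ge0$ put
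\[
 U(t)=\Bigl\{\delta_{s_1}(g_1)^{\pm1}\cdots\delta_{s_j}(g_j)^{\pm1}:\ j\in\N_0,\ g_i\in P,\ s_i\ge0,\ \sum_is_i\le t\Bigr\}.
\]
This is the chain construction known from the Aoki--Rolewicz theorem on quasi-norms. We have
\[
 P\subseteq U(1),\qquad U(t)=\delta_tU(1)=U(t)^{-1},\qquad U(s)U(t)\subseteq U(s+t).
\]
For $t>0$ and $\varphi\in\cH_e$ it follows that
\begin{equation}\label{eq:scaling}
 \sup_{U(t)}|\varphi|=t^{qe}\sup_{U(1)}|\varphi| .
\end{equation}
\end{setup}

\begin{lem}\label{lem:basis}
Every block has a homogeneous basis $(\varphi_a)_a$, containing $\varphi_0=1$, with the following properties.
\begin{enumerate}[\upshape(a)]
\item $\sup_{U(1/8)}|\varphi_a|=1$ for all $a$.
\item If $F$ is a complex polynomial on $G^j$, then each coefficient of $F$ in the basis $\varphi_{a_1}\otimes\dots\otimes\varphi_{a_j}$ has modulus at most $\sup|F|$, taken over $U(1/8)\times\dots\times U(1/8)$.
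\end{enumerate}
\end{lem}

\begin{proof}
We first show, by induction on the degree, that each coordinate $\sigma$ is bounded on $U(1)$. Let $h\in U(1)$, $g\in P\cup P^{-1}$ and $s\in[0,1]$. The difference $\sigma(h\,\delta_sg)-\sigma(h)$ is a fixed linear combination of terms $w(h)\,s^{q|w'|}w'(g)$, where $|w|<|\sigma|$ and $|w'|\ge1$. Its modulus is therefore at most $C_\sigma s$. Summing along a product as in \ref{short} gives $|\sigma|\le C_\sigma$ on $U(1)$.

Thus $U(1/8)$ is bounded. It contains a polydisc, so the supremum over $U(1/8)$ is a norm on each real space $\cH_e$. By Auerbach's lemma, $\cH_e$ has a basis of unit vectors whose coordinate functionals have norm $1$. We take the union of these bases, choosing $1$ in degree $0$.

It suffices to prove (b) for $j=1$, since the general case follows one variable at a time. Complex conjugation and the rotations $(g_\sigma)_\sigma\mapsto(\zeta^{|\sigma|}g_\sigma)_\sigma$, $|\zeta|=1$, are automorphisms of $G$ which preserve $P$ and commute with all $\delta_s$. So they preserve $U(1/8)$. Averaging over rotations, we may assume that $F$ is homogeneous. After multiplication by a scalar of modulus $1$, the coefficient in question is real. Now replace $F$ by $g\mapsto\frac12\bigl(F(g)+\overline{F(\bar g)}\bigr)$. This keeps the coefficient, does not increase the norm, and produces an element of the real space $\cH_e$, where the bound holds by construction.
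\end{proof}

\begin{defn}
A \emph{witness} of degree $n$ and \emph{gain} $\lambda\in\R$ for a block is a pair $(x,\psi)$, where $x$ is an infinitesimal character with $x(\Sigma)\subseteq\{0,1\}$ and $\psi\in\cH_n$, such that
\[
 |\psi|\le1\ \text{ on }U(1)\qquad\text{and}\qquad\psi(\exp tx)=e^{\lambda n}t^d\ \text{ for }t\in\R,
\]
with an integer $1\le d\le n/m$.
\end{defn}

\begin{setup}[The extension]\label{extension}
Suppose we are given a block of size at most $1/2$, a witness $(x,\psi)$ of degree $n$ and gain $\lambda$, and an even integer $p\ge2$. Take a basis as in Lemma~\ref{lem:basis}. Write $|a|$ for the degree of $\varphi_a$, and let $I=\{a:|a|\le2n\}$. Right translation defines a matrix representation $\rho$ of $G$ by
\[
 \varphi_b(hg)=\sum_{a\in I}\varphi_a(h)\rho_{ab}(g),\qquad b\in I .
\]
Here $\rho_{ab}\in\cH_{|b|-|a|}$, which is read as $0$ if $|a|>|b|$. Setting $h=\one$ gives $\rho_{0b}=\varphi_b$.

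Let $R=\rho^{\otimes p}$, so that $R_{\ba\bb}=\prod_i\rho_{a_ib_i}$ for $\ba,\bb\in I^p$. Using row vectors, define the semidirect product $G'=\C^{I^p}\times G$ by
\[
 (v,g)(v',g')=(vR(g')+v',\,gg'),\qquad(v,g)^{-1}=(-vR(g^{-1}),\,g^{-1}).
\]
Let $\Sigma'$ consist of $\Sigma$ and the new coordinates $v_\bb$, $\bb\in I^p$, with degrees
\[
 |v_\bb|=pm+|b_1|+\dots+|b_p| .
\]
The group structure makes $\cH'=\R[\Sigma']$ a Hopf algebra containing $\cH$, with
\begin{equation}\label{eq:newcoproduct}
 \Delta(v_\bb)=1\otimes v_\bb+\sum_\ba v_\ba\otimes R_{\ba\bb},\qquad S(v_\bb)=-\sum_\ba v_\ba\,S(R_{\ba\bb}).
\end{equation}
These formulae respect the grading and show that $\cH'$ is right-handed. So $\cH'$ is a block.
\end{setup}

Tensor powers are used because the degrees of the new generators grow linearly in $p$, and so does their elementary coproduct.

\begin{lem}\label{lem:bounds}
In the situation of \ref{extension}, the following hold for all $\bb\in I^p$.
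\begin{enumerate}[\upshape(a)]
\item $z(\Sigma')\le z(\Sigma)+2^{-m}$ and $pm\le|v_\bb|\le p(m+2n)$.
\item $\norm{\Delta(v_\bb)}\le18^{q|v_\bb|}$ and $\norm{S(v_\bb)}\le18^{q|v_\bb|}$.
\item $\norm{\el(v_\bb)}\le p\Lambda$, where $\Lambda=4\cdot18^{2qn}$ does not depend on $p$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{eq:count}, the new generators add at most $2^{-pm}2^p\le2^{-m}$ to the size. The bounds on the degrees are clear.

(b) Let $g\in U(1)$. Lemma~\ref{lem:basis}, applied to $h\mapsto\varphi_b(hg)$, and \eqref{eq:scaling} give
\[
 |\rho_{ab}(g)|\le\sup_{U(9/8)}|\varphi_b|=9^{q|b|}.
\]
Since $P\cup P^{-1}\subseteq U(1)$, Cauchy's inequalities bound all monomial coefficients of $\rho_{ab}$ and of $S(\rho_{ab})$ by $9^{q|b|}$. By \eqref{eq:count}, at most $2^{2+|b|}$ pairs $(a,w)\in I\times M$ satisfy $|a|+|w|=|b|$. Therefore
\begin{equation}\label{eq:columns}
 \sum_a\norm{\rho_{ab}}\le4\cdot18^{q|b|},\qquad\sum_a\norm{S(\rho_{ab})}\le4\cdot18^{q|b|}.
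\end{equation}
By \eqref{eq:newcoproduct} and submultiplicativity, both norms in (b) are at most
\[
 1+4^p\,18^{q(|b_1|+\dots+|b_p|)}\le18^{q|v_\bb|}.
\]

(c) We have $\el(v_\bb)=\sum_\ba v_\ba\otimes\pi(R_{\ba\bb})$ and
\[
 \pi(R_{\ba\bb})=\sum_{i=1}^p\pi(\rho_{a_ib_i})\prod_{j\ne i}\rho_{a_jb_j}(\one).
\]
As $\rho(\one)$ is the identity matrix, the claim follows from \eqref{eq:columns}.
\end{proof}

The next lemma is the main step. The product $\Phi$ in its proof is modelled on the products of mutual distances which define Fekete's transfinite diameter.

\begin{lem}\label{lem:gain}
The block $\cH'$ has a witness of degree $n'=3p(n+m)$ whose gain satisfies
\[
 \lambda'\ge\frac{n}{n+m}\Bigl(\lambda+\frac q{10}\Bigr).
\]
\end{lem}

\begin{proof}
The real polynomial
\[
 \Phi(h_1,h_2,h_3)=\psi(h_1h_2^{-1})\,\psi(h_2h_3^{-1})\,\psi(h_3h_1^{-1})
\]
is homogeneous of degree $3n$ and has degree at most $2n$ in each variable. Write
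\[
 \Phi=\sum_{a,b,c\in I}T_{abc}\,\varphi_a\otimes\varphi_b\otimes\varphi_c .
\]
Define a trilinear form $\mathcal T$ on $\C^{I^p}$ and a polynomial $\Psi$ on $G'$ by
\[
 \mathcal T(u,u',u'')=\sum_{\ba,\bb,\bc\in I^p}u_\ba u'_\bb u''_\bc\prod_{i=1}^pT_{a_ib_ic_i},\qquad\Psi(v,g)=\mathcal T(v,v,v).
\]
Then $\Psi\in\cH'$ is homogeneous of degree $3pn+3pm=n'$.

\medskip\noindent\textbf{Step 1: $\Psi$ is small on short products.}
Let $(v,g)$ belong to the set $U(1)$ of $G'$. Write it as a product of factors $(u_i,\delta_{s_i}g_i)^{\pm1}$, $i=1,\dots,j$, where $g_i\in P$ and $\sum_is_i\le1$. The entries of $u_i$ satisfy $|(u_i)_\ba|\le s_i^{q|v_\ba|}\le s_i$.

Let $y_i=(\delta_{s_i}g_i)^{\pm1}$ be the $G$-component of the $i$th factor, and put $f_i=y_{i+1}\cdots y_j$ for $0\le i\le j$. The group law gives
\begin{equation}\label{eq:v}
 v=\sum_{i=1}^j\pm\,u_iR(f_{i^*}),
\end{equation}
where $i^*=i$ for the exponent $+1$ and $i^*=i-1$ for the exponent $-1$.

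Take $h_1,h_2,h_3\in\{f_0,\dots,f_j\}$. For $i\le i'$ we have $f_if_{i'}^{-1}\in U(s_{i+1}+\dots+s_{i'})$. Hence there are $s,t\ge0$ with $s+t\le1$ such that $h_1h_2^{-1}$, $h_2h_3^{-1}$ and $h_3h_1^{-1}$ lie, in some order, in $U(s)$, $U(t)$ and $U(s+t)$. For $z_1,z_2,z_3\in U(1/8)$, it follows from \ref{short} that
\[
 |\Phi(z_1h_1,z_2h_2,z_3h_3)|\le\Bigl[\bigl(s+\tfrac14\bigr)\bigl(t+\tfrac14\bigr)\bigl(s+t+\tfrac14\bigr)\Bigr]^{qn}\le\Bigl(\frac{45}{64}\Bigr)^{qn}.
\]
As a polynomial in $(z_1,z_2,z_3)$, the function $\Phi(z_1h_1,z_2h_2,z_3h_3)$ has degree at most $3n$. Its coefficient at $\varphi_a\otimes\varphi_b\otimes\varphi_c$ is
\[
 \widetilde T_{abc}=\sum_{a',b',c'}\rho_{aa'}(h_1)\rho_{bb'}(h_2)\rho_{cc'}(h_3)\,T_{a'b'c'}.
\]
By \eqref{eq:count}, at most $2^{3+3n}\le64^n$ of these coefficients are non-zero. Lemma~\ref{lem:basis}(b) therefore gives
\[
 \sum_{a,b,c}|\widetilde T_{abc}|\le\kappa^n,\qquad\text{where }\kappa=64\,(45/64)^q .
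\]
Consequently, for all $u,u',u''\in\C^{I^p}$,
\begin{align*}
 \bigl|\mathcal T\bigl(uR(h_1),u'R(h_2),u''R(h_3)\bigr)\bigr|
 &=\Bigl|\sum_{\ba,\bb,\bc}u_\ba u'_\bb u''_\bc\prod_{i=1}^p\widetilde T_{a_ib_ic_i}\Bigr|\\
 &\le\norm{u}_\infty\norm{u'}_\infty\norm{u''}_\infty\,\kappa^{np}.
\end{align*}
Insert \eqref{eq:v} into $\mathcal T(v,v,v)$ and expand. This yields
\begin{equation}\label{eq:upper}
 |\Psi(v,g)|\le\Bigl(\sum_is_i\Bigr)^3\kappa^{np}\le\kappa^{np}.
\end{equation}

\medskip\noindent\textbf{Step 2: $\Psi$ is large on a one-parameter subgroup.}
Let $e_0\in\C^{I^p}$ be the standard basis vector with index $(0,\dots,0)$. Let $x'$ be the infinitesimal character of $\cH'$ with coordinates $(e_0,x)$, and put
\[
 v(t)=\int_0^te_0R(\exp sx)\,ds .
\]
Then $v(t+t')=v(t)R(\exp t'x)+v(t')$, and the derivative of $v$ at $0$ is $e_0$. Hence $\exp(tx')=(v(t),\exp tx)$.

The entries of $e_0R(h)$ are $\prod_i\varphi_{b_i}(h)$, so
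\[
 \mathcal T\bigl(e_0R(h_1),e_0R(h_2),e_0R(h_3)\bigr)=\Phi(h_1,h_2,h_3)^p .
\]
We obtain
\[
 \Psi(\exp tx')=\int_0^t\!\!\int_0^t\!\!\int_0^t\Phi(\exp t_1x,\exp t_2x,\exp t_3x)^p\,dt_1dt_2dt_3=e^{3\lambda np}\,J\,t^{3dp+3},
\]
where
\[
 J=\int_{[0,1]^3}\bigl[(t_1-t_2)(t_2-t_3)(t_3-t_1)\bigr]^{dp}\,dt_1dt_2dt_3 .
\]
The integrand is non-negative because $p$ is even. Restricting it to $[0,\frac15]\times[\frac25,\frac35]\times[\frac45,1]$ and using $d\le n/2$, we find
\[
 J\ge125^{-(dp+1)}\ge125^{-np}.
\]

\medskip\noindent\textbf{Step 3: Normalisation.}
We have $3dp+3\le n'/m$. By \eqref{eq:upper} and Step 2, the pair $(x',\kappa^{-np}\Psi)$ is a witness of degree $n'$. Its gain satisfies
\[
 \lambda'n'\ge3\lambda np+np\Bigl(q\log\frac{64}{45}-\log8000\Bigr)\ge3np\Bigl(\lambda+\frac q{10}\Bigr),
\]
since $\log(64/45)>0.35$ and $\log8000<10\le0.05\,q$.
\end{proof}

\begin{prop}\label{prop:tower}
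Let $L\in\N$, $m\ge L+1$ and $q\ge200$. There is a block $\R[\Sigma]$ of size at most $(L+1)2^{-m}$ such that
\[
 |\sigma|\ge m,\qquad\norm{\Delta(\sigma)}\le18^{q|\sigma|},\qquad\norm{S(\sigma)}\le18^{q|\sigma|}\qquad\text{for all }\sigma\in\Sigma,
\]
together with an infinitesimal character $x$ and a generator $\tau\in\Sigma$ such that
\[
 x(\Sigma)\subseteq\{0,1\}\qquad\text{and}\qquad|\exp(x)(\tau)|\ge e^{qL|\tau|/30}.
\]
In addition, either one of the following can be arranged.
\begin{enumerate}[\upshape(i)]
\item All generators have degree at most $12^Lm$.
\item All generators satisfy $\norm{\el(\sigma)}\le f(|\sigma|)$, for a given function $f$ as in Theorem D.
\end{enumerate}
\end{prop}

\begin{proof}
Start with one primitive generator $\sigma_0$ of degree $m$. Then $G=(\C,+)$, and $U(1)$ is the closed unit disc. Taking $x(\sigma_0)=1$ and $\psi=\sigma_0$ gives a witness of degree $n_0=m$ and gain $\lambda_0=0$.

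Apply \ref{extension} and Lemma~\ref{lem:gain} $L$ times, with even integers $p_0,\dots,p_{L-1}$ to be chosen below. This is possible because, by Lemma~\ref{lem:bounds}(a), the size never exceeds $(L+1)2^{-m}\le1/2$. The bounds for $\Delta$ and $S$ hold for $\sigma_0$, and for the other generators they follow from Lemma~\ref{lem:bounds}(b).

The degrees of the witnesses satisfy $n_{i+1}=3p_i(n_i+m)$, so $n_i\ge6^im$. Hence
\[
 \prod_{i=0}^{L-1}\frac{n_i}{n_i+m}\ge\prod_{i\ge0}\frac1{1+6^{-i}}\ge\frac12e^{-1/5}>\frac13 .
\]
Iterating the inequality of Lemma~\ref{lem:gain}, we see that the last witness $(x,\psi)$ has gain
\[
 \lambda_L\ge\frac q{10}\sum_{j=0}^{L-1}\ \prod_{i=j}^{L-1}\frac{n_i}{n_i+m}\ge\frac{qL}{30}.
\]
Let $r=\max_{\sigma\in\Sigma}|\exp(x)(\sigma)|^{1/|\sigma|}$. Since $\psi$ is homogeneous and bounded by $1$ on $P$, we have $e^{\lambda_Ln_L}=\psi(\exp x)\le r^{n_L}$. Any $\tau$ attaining the maximum has the required property.

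For (i) take all $p_i=2$. Then $n_{i+1}\le12n_i$, and the generators added in step $i$ have degree at most $n_{i+1}$.

For (ii) note that $\el(\sigma_0)=0$. In step $i$, the constant $\Lambda$ of Lemma~\ref{lem:bounds}(c) is known before $p_i$ is chosen. Pick $j\in\N$ with $f(j)\ge2\Lambda j$ and put $p_i=2j$. Each new generator $\sigma$ has degree at least $j$, so $\norm{\el(\sigma)}\le2j\Lambda\le f(j)\le f(|\sigma|)$.
\end{proof}

\section{Controlled character groups without exponential function}

\begin{setup}[Assembling the blocks]\label{assemble}
For each $L\in\N$ let $(\Sigma_L,x_L,\tau_L)$ be given by Proposition~\ref{prop:tower}, with parameters $m_L\ge L+1$ and $q_L\ge200$. Let $\Sigma$ be the disjoint union of the $\Sigma_L$, and let $\cH=\K[\Sigma]$ be the tensor product of the blocks, with scalars extended to $\K$. This is a commutative right-handed combinatorial Hopf algebra. Since
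\[
 \sum_{\sigma\in\Sigma}2^{-|\sigma|}\le\sum_{L\ge1}(L+1)2^{-L-1}<2,
\]
there are fewer than $2^{n+1}$ generators of degree $n$. In particular, $\cH$ is of finite type.

Suppose that $\cH$ is part of a control pair, and that $y$ is a controlled scalar infinitesimal character for which $\exp(y)$ is not controlled. By \ref{facts}(c) and \eqref{eq:dyson}, an evolution of the constant curve $y\cdot1_B$ would end at $\exp(y)\cdot1_B$. This point does not belong to $\Gc$. So $y\cdot1_B$ generates no one-parameter subgroup, and $\Gc$ has no exponential function.
\end{setup}

\begin{proof}[Proof of Theorem D]
Take $q_L=200$ and $m_L=L+1$, and use option (ii) of Proposition~\ref{prop:tower}. This gives the required bound on $\el$. By submultiplicativity, $\norm{\Delta(w)}$ and $\norm{S(w)}$ are at most $18^{200|w|}$ for every monomial $w$. Hence $\cH$ forms a control pair with $\omega_k(n)=k^n$.

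The infinitesimal character $y$ with $y|_{\Sigma_L}=x_L$ is bounded on $\Sigma$, and therefore controlled. However,
\[
 |\exp(y)(\tau_L)|^{1/|\tau_L|}\ge e^{20L/3}\longrightarrow\infty .
\]
So $\exp(y)$ is not controlled, and \ref{assemble} applies.
\end{proof}

\begin{proof}[Proof of Theorem C]
Part (a) follows from Proposition~\ref{prop:fast} and Theorem A.

For (b), let the family \eqref{eq:standard} be slow. Then there is $c>0$ such that for each $L$, with $Q_L=12^L$, we can choose $m_L\ge L+1$ satisfying
\begin{equation}\label{eq:slow}
 \alpha(Q_Lm_L)\le2\alpha(m_L),\qquad\beta(Q_Lm_L)\le\beta(m_L)+c\,\alpha(m_L)\log Q_L .
\end{equation}
Put $q_0=200+30c\log12$ and $q_L=q_0\alpha(m_L)$, and use option (i) of Proposition~\ref{prop:tower}.

For $\sigma\in\Sigma_L$ we have $q_L\le q_0\alpha(|\sigma|)$. Since $\alpha$ is non-decreasing, submultiplicativity bounds $\norm{\Delta(w)}$ and $\norm{S(w)}$ by $18^{q_0n\alpha(n)}$ for all monomials $w$ of degree $n\ge1$. This function of $n$ is a multiplier, so we have a control pair.

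Define an infinitesimal character by $y(\sigma)=e^{\beta(m_L)|\sigma|}x_L(\sigma)$ for $\sigma\in\Sigma_L$. It is controlled, because $|y(\sigma)|\le\omega_1(|\sigma|)$. Let $n=|\tau_L|$, so that $n\le Q_Lm_L$. By homogeneity, $\exp(y)(\tau_L)=e^{\beta(m_L)n}\exp(x_L)(\tau_L)$. Using \eqref{eq:slow} we get
\begin{align*}
 \frac1n\log|\exp(y)(\tau_L)|&\ge\beta(m_L)+\frac{q_LL}{30}\\
 &\ge\beta(m_L)+c\,\alpha(m_L)\log Q_L+2L\alpha(m_L)\ \ge\ \beta(n)+L\alpha(n).
\end{align*}
Thus $|\exp(y)(\tau_L)|\ge e^{L-k}\omega_k(|\tau_L|)$ whenever $L\ge k$. So $\exp(y)$ is not controlled, and \ref{assemble} applies.
\end{proof}

\begin{rem}
For finite-dimensional $B$, the groups just constructed are modelled on Silva spaces, by \cite[Lemma B.6]{DS}. Since their Hopf algebras are right-handed, they also show that positivity cannot be omitted from Theorem B(b).
\end{rem}

\section{Instructive examples}

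\begin{ex}[The growth families of Dahmen and Schmeding]
The inequalities $(n/e)^n\le n!\le n^n$ show that the families of \cite[Proposition 1.4]{DS} are standard, with the data below. For the slow families, \eqref{eq:fast} fails with $c=1$ for every $Q$ and all large $m$. For $k^{n^2}$ it holds with $Q=3$.

The last two columns give a bound on $\norm{(\id\otimes\pi)\Delta(\tau)}$, with $n=|\tau|$, which guarantees $C^0$-regularity. In the right-handed case this norm equals $1+\norm{\el(\tau)}$. The column for \cite{DS} comes from Theorem B and Remark 4.8 there, and it assumes right-handedness. The last column comes from Propositions~\ref{prop:linear} and~\ref{prop:fast}, and it does not.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}\hline
 $\omega_k(n)$ & $\alpha(n)$ & $\beta(n)$ & type & \cite{DS} & this article\\\hline
 $k^n$, $2^{kn}$ & $1$ & $0$ & slow & $O(n)$ & $O(n)$, optimal\\
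 $k^nn!$ & $1$ & $\log n$ & slow & $O(n)$ & $O(n)$\\
 $k^n(n!)^k$ & $1+\log n$ & $0$ & slow & $O(n\log n)$ & any polynomial\\
 $k^{n^2}$ & $n$ & $0$ & fast & $O(n^2)$ & no condition\\\hline
\end{tabular}
\end{center}
The families $\exp(kn^{1+s})$ and $k^n\exp\bigl(n(\log n)^{1+s}\bigr)$ are fast for every $s>0$. All Gevrey families $k^n(n!)^s$ are slow.
\end{ex}

\begin{ex}[The Fa\`a di Bruno algebra]
This is $\C[a_1,a_2,\dots]$ with $|a_n|=n$ and
\[
 \Delta(a_n)=\sum_{r=0}^na_r\otimes\sum_{j_0+\dots+j_r=n-r}a_{j_0}\cdots a_{j_r},\qquad a_0=1 .
\]
It forms a control pair with each of the five families in the table \cite[Proposition 5.6]{DS}. Its elementary coproduct grows quadratically, so \cite{DS} yields regularity only for $k^{n^2}$. The Hopf algebra is right-handed and the coefficients are non-negative. By Theorem B(b), the groups $\Gc$ are $C^0$-regular for all five families and all $B$. (For exponential growth and $B=\C$ this is the group of holomorphic germs tangent to the identity. For the regularity of groups of germs of diffeomorphisms, see \cite{Dah11}.)

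With the generators $(n+1)!\,a_n$ the elementary coproduct grows exponentially, and one obtains a control pair with $k^n(n!)^k$ \cite[Example 5.7]{DS}. A positive rescaling preserves the hypotheses of Theorem B(b). Hence these groups are $C^0$-regular as well.
\end{ex}

\appendix
\section{Auxiliary results for Section \ref{sec:crit}}

\begin{setup}[{Dahmen \cite[Theorem A]{Dah10}}]\label{dahmen}
Let $X_1\subseteq X_2\subseteq\cdots$ be complex normed spaces with inclusions of norm at most $1$, and suppose that their locally convex inductive limit is Hausdorff. Let $O_k\subseteq X_k$ be the open balls around $0$ of one fixed radius. A map from $\bigcup_kO_k$ to a complex locally convex space is analytic if its restriction to each $O_k$ is analytic and bounded.
\end{setup}

The following is a special case of a theorem of Mujica \cite{Muj}. We include the short proof.

\begin{lem}\label{lem:mujica}
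In the notation of \ref{facts}, $C([0,1],E)$ is the locally convex inductive limit of the spaces $X_k=C([0,1],E_k)$.
\end{lem}

\begin{proof}
The image of a continuous curve in $E$ is compact in some $E_k$, and $E$ and $E_k$ induce the same topology on it. So the continuous linear map $\varinjlim X_k\to C([0,1],E)$ is bijective.

To see that it is open, let $r_k>0$ for $k\in\N$, and let $V_k\subseteq E_k$ and $W_k\subseteq X_k$ be the open $r_k$-balls around $0$. Then $V=\bigcup_n(V_1+\dots+V_n)$ is a $0$-neighbourhood in $E$. The sets $W=\bigcup_n(W_1+\dots+W_n)$ form a basis of $0$-neighbourhoods in $\varinjlim X_k$. It suffices to show that every curve $\eta\in X_j$ with values in $V$ lies in $W$.

Given $t_0$, write $\eta(t_0)=\sum_{k\le n}y_k$ with $y_k\in V_k$ and $n\ge j$. Adding $\eta(t)-\eta(t_0)$ to $y_j$ expresses $\eta$, near $t_0$, as a finite sum of continuous $V_k$-valued curves. The $V_k$ are convex, so a finite partition of unity gives such a decomposition on all of $[0,1]$. Thus $\eta\in W$.
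\end{proof}

\begin{lem}\label{lem:poly}
Let $X$ and $Y$ be real Banach spaces, $\eta_0\in X$ and $r_0>0$. There is $C\ge1$ with the following property. If a polynomial $F\colon X\to Y$ of degree at most $n\in\N$ is bounded by $1$ on the closed $r_0$-ball around $\eta_0$, then each of its homogeneous components is bounded by $C^n$ on the closed unit ball.
\end{lem}

\begin{proof}
Consider first a $Y$-valued polynomial of one variable, of degree at most $n$ and bounded by $1$ on $[0,1]$. Lagrange interpolation at the points $j/n$ bounds the sum of the norms of its coefficients by
\[
 \sum_{j=0}^n\frac{2^nn^n}{j!\,(n-j)!}=\frac{4^nn^n}{n!}\le(4e)^n .
\]
Let $\norm{\eta}\le1$ and $K=\max\{1,(1+\norm{\eta_0})/r_0\}$. Apply this bound to $t\mapsto F(\eta_0+t(\eta-\eta_0)/K)$ and evaluate at $t=K$. This gives $\norm{F(\eta)}\le(4eK)^n$. A second application, to $t\mapsto F(t\eta)$, proves the lemma with $C=16e^2K$.
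\end{proof}

\end{document}
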